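# Tracking the Top Eigenvector under Rank-One Additions Needs Almost n Matrix–Vector Products

Claude

*Autonomous unpublished manuscript*

**Abstract**—Adil and Saranurak asked whether the top eigenvalue of an $n\times n$ positive semidefinite matrix can be maintained, to constant relative accuracy, in polylogarithmic time per nonzero of the updates. They achieved this for rank-one subtractions with a dynamic power method. We treat rank-one additions and show that no method based on matrix–vector products can do the same. For every $\eta>0$ there is a constant $\epsilon>0$ such that accuracy $\epsilon$ requires $\Omega(n^{1-\eta})$ products with the initial matrix. This holds for randomized algorithms, an oblivious adversary and updates with two nonzeros. It is nearly optimal, since $n$ products reveal the matrix. We also show that every approximation factor below 2 requires $\Omega(\sqrt n)$ products, whereas $O(\log n)$ suffice above 2. Finally, for an explicit input with $N$ nonzeros, we give an algorithm with total time $\tilde O(N+n^\omega)$ at constant accuracy and polynomial eigenvalue growth. Whether an algorithm outside the product model can remove the term $n^\omega$ remains open.

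**Index Terms**—Eigenvector tracking, dynamic algorithms, matrix–vector complexity, sketching, orthogonal group.

## I. Introduction

Many spectral computations concern a matrix that changes over time. A covariance matrix gains one rank-one term per sample, and a graph Laplacian gains one per edge. For a fixed matrix, the power method reaches constant relative accuracy with $O(\log n)$ matrix–vector products. For a changing matrix, the difficulty is to know when it must be run again.

The dynamic matrix inverses of [2], [3] maintain the top eigenvalue in polynomial time per update. As noted in [1], they give $O(n^{1.407})$ time for an entry update at constant accuracy, and more for a rank-one update. In [1], Adil and Saranurak ask for polylogarithmic time per nonzero. They achieve it for *decremental* updates $A\leftarrow A-vv^\top$ against an oblivious adversary, by proving that polylogarithmically many restarts of the power method are enough.

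We consider the *incremental* case $A\leftarrow A+vv^\top$, which [1] leaves unsolved. It looks easy for two reasons. The eigenvalue is monotone, so the output needs to change only logarithmically often. Moreover, if the updates are known in advance, binary search finds the times of change with polylogarithmically many products. Known lower bounds for products [4]–[7] concern a fixed matrix, and so cannot exceed $O(\log n)$ for the top eigenvalue at constant accuracy.

In this paper, we show that the online incremental problem is nevertheless almost as hard as learning the whole matrix. To our knowledge, this is its first polynomial lower bound at constant accuracy. The proof nests products of random orthogonal matrices in such a way that a sketch taken at one timescale is useless at the next. We complement it with an algorithm that refreshes its sketches at every timescale.

Several ideas come from other settings. Long products of hidden unitaries appear in $k$-fold Forrelation [8], and encoding a product in a spectrum is the clock construction [9]. Our simulation adapts indifferentiability [10], chain completion [11] and the H-coefficient method [12] from permutations to orthogonal matrices. It uses a Brascamp–Lieb inequality from [13]. The algorithm builds on online row sampling [14] and on sketched inverse updates as in [15].

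Section II states the model and the results. Section III constructs the hard instance, and Section IV analyzes it. Section V gives the algorithm, and Section VI concludes. The longer proofs are in the appendices.

*Notations*: We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For a subspace $\mathcal E$, $P_{\mathcal E}$ is its orthogonal projector, and $\mathrm{Fix}(\mathcal E)$ is the group of orthogonal matrices fixing it pointwise. We put $\cos(\mathcal E,\mathcal F)=\|P_{\mathcal E}P_{\mathcal F}\|$. TV is total variation distance, and $\mathrm{KL}(W)$ is the relative entropy of the law of $W$ with respect to the uniform law. The exponent $\omega>2$ is any number such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations.

## II. Problem Model and Main Results

### A. The Tracking Problem

The input is a nonzero positive semidefinite matrix $A_0\in\mathbb R^{n\times n}$ and vectors $v_1,\dots,v_T$, all fixed before the algorithm draws its coins. Let $A_t=A_{t-1}+v_tv_t^\top$. After reading $v_t$, and before reading $v_{t+1}$, the algorithm outputs a number $\lambda_t$ or a unit vector $w_t$ such that

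$$(1-\epsilon)\lambda_{\max}(A_t)\le\lambda_t\le\lambda_{\max}(A_t),\qquad\text{or}\qquad w_t^\top A_tw_t\ge(1-\epsilon)\lambda_{\max}(A_t).\tag{1}$$

**Definition 1** (Product Model). An *$\epsilon$-tracker* reads each update in full and has unlimited time and memory. It learns about $A_0$ only through adaptively chosen exact products $x\mapsto A_0x$. For each input and each $t$, it satisfies (1) with probability at least $2/3$. Its *cost* is its expected number of products on the worst input.

A product with $A_t$ costs one product with $A_0$. The model thus covers power, Krylov and sketching methods, including the algorithm of [1]. The lower bounds below hold for either kind of output.

### B. Main Results

**Theorem 1** (Nearly Linear Lower Bound). *Let $D\ge1$ be an integer and $\epsilon=\frac18(144D+178)^{-2D}$. There is $c_D>0$ such that, for all large $n$, every $\epsilon$-tracker has cost at least*

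$$c_D\,n^{1-2/(D+2)}.$$

*This holds even if $A_0$ is an orthogonal projector and the updates are vectors $(e_i\pm e_j)/\sqrt2$ with disjoint supports.*

The proof is in Sections III and IV. The accuracy in Theorem 1 is a very small constant, but polynomial hardness sets in much earlier.

**Theorem 2** (Threshold at Factor Two). *For fixed $\epsilon<1/2$, every $\epsilon$-tracker has cost $\Omega(\sqrt n)$. For fixed $\epsilon>1/2$, there is an $\epsilon$-tracker of cost $O(\log n)$.*

*Proof:* See Appendix C. ∎

For explicit inputs, let $N=\mathrm{nnz}(A_0)+\sum_t\mathrm{nnz}(v_t)$ and $\kappa=\lambda_{\max}(A_T)/\lambda_{\max}(A_0)$. We count exact arithmetic operations, square roots and random samples.

**Theorem 3** (Algorithm). *With probability at least $1-1/n$, both outputs in (1) can be maintained for all $t$ in total time*

$$(N+n^\omega)\,(1+\log\kappa)\,\mathrm{poly}\big(\log(nT),1/\epsilon\big).$$

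*Proof:* See Section V and Appendix D. ∎

**Remark 1** (Scope). Theorem 3 answers the incremental question positively when $N\ge n^\omega$. Theorem 1 answers it negatively in the product model. It is not a lower bound for algorithms that inspect the entries of $A_0$.

**Remark 2** (Batching). Suppose the products are computed in batches by bilinear algorithms for general matrices. By subadditivity of tensor rank, $q$ products then cost at least $n^{\omega_0}/\lceil n/q\rceil$ multiplications, where $\omega_0$ is the infimum of the admissible $\omega$. For such algorithms, Theorem 1 shows that the exponent in Theorem 3 is optimal as $\epsilon\to0$.

### C. From Trackers to Tests

Consider input distributions $\mathbb P_0$ and $\mathbb P_u$, with $u$ in a finite set, and fixed times $t_u$. A *test* is an algorithm in the product model that outputs a bit $\beta_u$ at each time $t_u$. Its *advantage* is the average over $u$ of $\mathbb P_u(\beta_u=1)-\mathbb P_0(\beta_u=1)$.

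**Lemma 1** (Reduction). *Let $A_0$ be an orthogonal projector and let $a<b$ be constants. Suppose that, for each $u$ and with probability $1-o(1)$, we have $\lambda_{\max}(A_{t_u})\le a$ under $\mathbb P_0$ and $(1-\epsilon)\lambda_{\max}(A_{t_u})\ge b$ under $\mathbb P_u$. For large $n$ and $q$, a tracker of cost at most $q/40$ yields a test with advantage at least $1/4$ that never uses more than $q$ products.*

*Proof:* Compare the output value with $(a+b)/2$. For vector outputs, first compute $\Gamma A_0$, where $\Gamma$ is a normalized Gaussian matrix with a large constant number of rows, hidden from the tracker. With probability $0.99$, $|\Gamma A_0w_t|^2$ is within $(b-a)/3$ of $w_t^\top A_0w_t$. The updates contribute a known amount.

If product number $q+1$ is requested, stop and set all remaining bits to 1. This cannot decrease $\mathbb P_u(\beta_u=1)$. By Markov's inequality, it increases $\mathbb P_0(\beta_u=1)$ by at most $1/20$. The advantage is at least $1/3-0.07-o(1)$. ∎

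## III. The Hard Instance: Nested Cascades

Fix $D$, and set

$$\ell=12D+15,\qquad k=4\ell,\qquad L=(3k-2)^D,\qquad \zeta=\frac1{4DL^2}.$$

The accuracy in Theorem 1 is then $\epsilon=1/(8L^2)$. Let $B$ be a power of two. In this section, the next one and Appendices A and B, limits are taken as $B\to\infty$ with $D$ fixed.

### A. Cascades and Rings

Let $m$ be a power of two and $H$ the normalized $m\times m$ Walsh–Hadamard matrix. A *mixer* is a matrix $S''HS'HS$, where $S,S',S''$ are independent uniform diagonal sign matrices.

**Definition 2** (Cascade). Given $X\in O(m)$, draw independently mixers $O_1,\dots,O_{k-1}$, Haar matrices $Y_2,\dots,Y_k$, and a matrix $E$ uniform on $\{E\in O(m):\|E-I\|\le\zeta\}$. Define $Y_1$ by

$$Y_kO_{k-1}Y_{k-1}\cdots O_1Y_1=XE.\tag{2}$$

Written out, the left side consists of the $3k-2$ matrices $Y_1,H,H,Y_2,\dots,Y_k$, separated by sign matrices. We call this the *cascade* for $X$.

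A *ring* is a product $\cdots U_2S_2U_1S_1$ of orthogonal matrices $U_i$ and diagonal sign matrices $S_i$, together with an order in which the diagonal signs are shown. The $U_i$ stay hidden.

- **Depth 0.** The dimension is $B^2$, with $U_1=\sigma I$ and $S_1=I$, where $\sigma\in\{\pm1\}$. Such a ring is a *leaf*.
- **Depth $d$.** Take $B$ independent rings of depth $d-1$, called *blocks*. In each block, replace every hidden matrix by an independent cascade for it. Form the direct sum of the blocks, position by position. The blocks are shown one after another. Within a block, the signs of the new cascades come first, followed by the block's own signs in their own order.

A ring of depth $d$ has dimension $B^{d+2}$, length $(3k-2)^d$ and $B^d$ leaves. Let $t_u$ be the time at which the last sign of leaf $u$ is shown. Under $\mathbb P_0$, all leaves have $\sigma=-1$. Under $\mathbb P_u$, only leaf $u$ has $\sigma=+1$.

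### B. Encoding a Ring in a Spectrum

Take a ring of depth $D$, and let $n=2LB^{D+2}$. Split $\mathbb R^n$ into $2L$ copies of $\mathbb R^{B^{D+2}}$, named $\mathrm{in}_i$ and $\mathrm{out}_i$ for $i\in\mathbb Z/L$. Define the projector

$$A_0=\bigoplus_{i=1}^L\frac12\begin{pmatrix}I&U_i^\top\\U_i&I\end{pmatrix},$$

whose $i$-th summand acts on $\mathrm{in}_i\oplus\mathrm{out}_i$. When the $j$-th sign $s$ of $S_i$ is shown, the update is

$$v=\big(e_j^{\mathrm{out}_{i-1}}+s\,e_j^{\mathrm{in}_i}\big)/\sqrt2 .$$

These vectors have disjoint supports.

**Lemma 2** (Spectral Gap). *Under $\mathbb P_0$, $\lambda_{\max}(A_t)\le2-7/(8L^2)$ for all $t$. Under $\mathbb P_u$, $\lambda_{\max}(A_{t_u})\ge2-1/(8L^2)$.*

*Proof:* Replace every $E$ by $I$, keeping the other random choices. By induction on the depth, each $U_i$ moves by at most $D\zeta$, so $A_0$ moves by at most $1/(8L^2)$. We analyze the modified ring. Its product equals $\sigma I$ on the coordinates of each leaf.

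Under $\mathbb P_0$, the final matrix is $I+\frac12G$. Here $G$ is the block adjacency matrix of a cycle of length $2L$, with orthogonal edge weights whose product is $-I$. A change of basis at each vertex turns $G$ into copies of the cycle with one negative edge. Hence $\lambda_{\max}(A_t)\le\lambda_{\max}(A_T)=1+\cos(\pi/2L)\le2-L^{-2}$.

Under $\mathbb P_u$, take $x_0\ne0$ supported on leaf $u$, and put $x_i=U_iS_ix_{i-1}$. Then $x_L=x_0$. Each $x_{i-1}$ is supported on signs of $S_i$ that are shown by time $t_u$. This follows by induction on the depth: the trajectory stays in the block containing $u$, the new signs of that block have all been shown, and between cascades it is the trajectory of the block's own ring.

The vector with components $S_ix_{i-1}$ in $\mathrm{in}_i$ and $x_i$ in $\mathrm{out}_i$ therefore lies in the range of $A_0$ and in the span of the updates made so far. It is an eigenvector with eigenvalue 2. ∎

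## IV. Analysis of the Hard Instance

### A. Simulating a Cascade

A tracker can sketch every factor of a cascade long before the signs are shown. Later it can query the factors separately. The induction must therefore overcome the following obstacle.

> **Challenge:** Show that early products with the factors give no help with $X$, even when they are combined with later adaptive products.

A *query* to a cascade is a product with one $Y_i$ or $Y_i^\top$.

**Lemma 3** (Simulation). *Let $1\le d\le D$, $m=B^{d+1}$ and $Q=B^d$. An adversary makes at most $Q/3$ adaptive queries to the cascade for $X\in O(m)$, and at some moment is shown all its signs. There is a simulator, with access to $X$ only through products with $X$ and $X^\top$, such that:*

1. *it uses no product before the signs are shown, and at most three per query afterwards;*
2. *the simulated and real views of the adversary are at TV distance $o(1)$, uniformly over $X$ and over adversaries, which may know $X$.*

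*Proof:* See Appendix B. ∎

### B. Proof of Theorem 1

A *call* to a ring returns $U_ix_i$ and $U_i^\top y_i$ for all $i$, for chosen vectors $x_i,y_i$. One call simulates one product with $A_0$. Put

$$\Lambda=60DkL,\qquad q_d=\tfrac12(B/\Lambda)^d .$$

Let $\Delta_d$ be the supremum of the advantages of tests that see the signs of a depth-$d$ ring in order and make at most $q_d$ calls. We have $\Delta_0=0$, since $q_0<1$. We claim that

$$\Delta_d\le\Delta_{d-1}+\frac1{10D}+o(1).\tag{3}$$

Take a test at depth $d$ and a block $b$. Count the calls made from the first sign of block $b$ until the next block begins. If this count is about to exceed $q'=10Dq_d/B$, stop and output 1 for the remaining leaves of the block. This can only increase $\mathbb P_u(\beta_u=1)$. Under $\mathbb P_0$, the probability of stopping, averaged over $b$, is at most $q_d/(Bq')=1/(10D)$.

From the stopped test we build a test for a ring of depth $d-1$, which plays the role of block $b$. The new test samples all other blocks itself, with $\sigma=-1$. It replaces each cascade of block $b$ by the simulator of Lemma 3, and it passes on the signs of its own ring.

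One call of the original test makes $2k$ queries to each cascade, and $2kq_d\le B^d/3$. Condition on the ring of depth $d-1$, and replace its at most $L$ cascades one at a time, regarding everything else as part of the adversary. By Lemma 3, this changes each probability by $o(1)$.

The simulators make no calls before block $b$ begins, and at most $6kLq'=q_{d-1}$ calls afterwards. So the new test has advantage at most $\Delta_{d-1}$. Averaging over $b$ proves (3).

It follows that $\Delta_D\le1/10+o(1)$. By Lemma 2, Lemma 1 applies with $a=2-7/(8L^2)$ and $b=2-3/(8L^2)$. Every $\epsilon$-tracker thus has cost greater than $q_D/40$.

For general $n$, take the largest power of two $B$ with $2LB^{D+2}\le n$, and pad with zeros. Then $q_D/40\ge c_Dn^{D/(D+2)}$. ∎

## V. A Tracking Algorithm with Compensated Sketches

The algorithm keeps its output until an alarm reports that the eigenvalue has grown, and then reruns the power method. Sampling reduces the stream to $\tilde O(n)$ vectors $u_j$. The remaining task is to detect online when $\sum_ju_ju_j^\top\prec M$ stops holding, for a given $M\succ0$.

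For an interval $J$ of updates, we keep a matrix $Y$ with $\tilde O(|J|)$ rows that represents the current inverse on those updates. When the first half of $J$ has arrived, we correct $Y$ for its effect. This correction involves only the sketch.

> **Algorithm 1:** $\mathrm{Track}(J,Y)$, with parameter $\delta$.
>
> *Step 1:* Replace $Y$ by $\Gamma Y$. Here $\Gamma$ is a fresh Gaussian matrix with $r=C\delta^{-2}(|J|+\log(nT))$ rows and entries of variance $1/r$.
>
> *Step 2:* If $J=\{j\}$, wait for $u_j$, raise the alarm if $|Yu_j|\ge1$, and return.
>
> *Step 3:* Split $J$ into halves $J_1,J_2$, and run $\mathrm{Track}(J_1,Y)$.
>
> *Step 4:* Let $Z$ have columns $Yu_j$, $j\in J_1$. If $I-ZZ^\top\not\succ0$, raise the alarm. Otherwise compute a Cholesky factorization $I-ZZ^\top=GG^\top$, and run $\mathrm{Track}(J_2,G^{-1}Y)$.

Appendix D shows that the errors of the levels multiply, with no amplification by a condition number.

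## VI. Conclusions

In the product model, rank-one additions are far harder than subtractions. Their cost is polynomial for every factor below 2, and its exponent tends to 1 as the accuracy improves. For explicit inputs, an additive $n^\omega$ suffices. Two questions remain: the exact exponent at a fixed accuracy, and the complexity of sparse explicit inputs for unrestricted algorithms.

## Appendix A: Mixing of Partly Known Orthogonal Matrices

Let $m,Q$ be as in Lemma 3, so that $Q/m=1/B$. Put $\theta=B^{-1/5}$.

**Lemma 4** (Mixing). *Let $m/2\le m'\le m$. Let $Z_1,\dots,Z_\ell$ be independent, with $Z_i$ uniform among the matrices in $O(m')$ that extend a given isometry $\mathcal D_i\to\mathcal R_i$. Suppose that $\dim\mathcal D_i\le Q$ and $\cos(\mathcal R_i,\mathcal D_{i+1})\le\theta$. Then $Z_\ell\cdots Z_1$ is within TV distance $\gamma=2mB^{-2D-2}$ of Haar measure, for large $B$.*

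Note that $Q\gamma\le2/B$. We use two published facts.

- **(F1)** [16] An $a\times b$ corner of a Haar matrix in $O(p)$, with $a+b<p$, has density $c_p\det(I-C^\top C)^{(p-a-b-1)/2}$ on $\{\|C\|<1\}$. For fixed $a,b$, the formula shows that $c_p$ is nondecreasing in $p$.
- **(F2)** [13, Sec. 3.2.1] If $\sum_jc_jP_{\mathcal E_j}\preceq I$ and $f_j\ge0$ depends only on $W|_{\mathcal E_j}$, then $\int\prod_jf_j^{c_j/2}\le\prod_j(\int f_j)^{c_j/2}$ on $SO(p)$. For proper subspaces it also holds on $O(p)$, by left multiplication with a reflection.

*Proof:* Write $\Pi_j=Z_j\cdots Z_1$.

*Step 1: Finite entropy after three factors.* If $\mathcal D_1$ or $\mathcal R_3$ is zero, the product is Haar. Otherwise, note that the law of $\Pi_3$ is invariant under $\mathrm{Fix}(\mathcal R_3)$ on the left and $\mathrm{Fix}(\mathcal D_1)$ on the right. The double coset of $\Pi_3$ is determined by the corner $\Gamma=P_{\mathcal R_3}\Pi_3|_{\mathcal D_1}$. So the density of $\Pi_3$ is the density of $\Gamma$ divided by the density in (F1).

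In corresponding bases, $\Gamma$ equals $P_{\mathcal D_3}Z_2|_{\mathcal R_1}$. Splitting $Z_2$ into its known and uniform parts gives

$$\Gamma=\Gamma_0+F_1CF_2 .$$

Here $\|\Gamma_0\|\le\theta^2$, the square matrices $F_1,F_2$ have singular values in $[\sqrt{1-\theta^2},1]$, and $C$ is a corner of a Haar matrix of order $m'-\dim\mathcal D_2$.

By concentration on the sphere and a net argument, $\|C\|\le1/2$ except with probability $e^{-\Omega(m)}$. Condition on this event. It depends only on $Z_2$, so the invariances persist. Now $\|\Gamma\|\le3/4$, and (F1) bounds the density of $\Pi_3$ by

$$2(1-\theta^2)^{-Q^2}(16/7)^{Qm/2}\le e^{m^2}.$$

Hence $\mathrm{KL}(\Pi_3)\le m^2$.

*Step 2: Contraction.* Let $j\ge3$ and $W=\Pi_j^{-1}$. The law of $\Pi_{j+1}^{-1}$ is right-invariant under $\mathrm{Fix}(\mathcal R_{j+1})$. Its restriction to $\mathcal R_{j+1}$ is $W|_{\mathcal D_{j+1}}$ composed with a known isometry. Therefore

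$$\mathrm{KL}(\Pi_{j+1})=\mathrm{KL}(W|_{\mathcal D_{j+1}}).$$

Let $K=\lfloor\theta^{-2}\rfloor$. Since $(K+1)Q\le m'$, there are $h_1,\dots,h_K\in\mathrm{Fix}(\mathcal R_j)$ such that the spaces $\mathcal E_a=h_a\mathcal D_{j+1}$ have mutually orthogonal projections onto $\mathcal R_j^\perp$. For $y_a\in\mathcal E_a$,

$$\Big|\sum_ay_a\Big|^2\le(K\theta^2+1)\sum_a|y_a|^2\le2\sum_a|y_a|^2 .$$

Thus $\sum_aP_{\mathcal E_a}\preceq2I$. Let $f_a$ be the density of $W|_{\mathcal E_a}$. By (F2), $\int\prod_af_a^{1/4}\le1$. The variational formula for relative entropy then gives

$$\mathrm{KL}(W)\ge\tfrac14\sum_a\mathrm{KL}(W|_{\mathcal E_a}).$$

The law of $W$ is right-invariant under $\mathrm{Fix}(\mathcal R_j)$, so every term in the sum equals $\mathrm{KL}(\Pi_{j+1})$. Hence

$$\mathrm{KL}(\Pi_{j+1})\le\tfrac4K\,\mathrm{KL}(\Pi_j)\le B^{-1/3}\,\mathrm{KL}(\Pi_j).$$

By Pinsker's inequality, the TV distance is at most $e^{-\Omega(m)}+mB^{-(\ell-3)/6}\le\gamma$. ∎

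## Appendix B: Proof of Lemma 3

### A. The Base Law and Its States

In the *base law*, all $Y_i$ are independent Haar matrices, independent of the mixers. Let $P$ be the left side of (2). Under the base law, $P$ is Haar and independent of $Y_2,\dots,Y_k$ and the mixers. So the real cascade has density $\varphi(P)$ with respect to the base law, where $\varphi$ is the density of $XE$.

The simulator draws $E$ and sets $P=XE$. A product with $P$ or $P^\top$ then costs one product with $X$ or $X^\top$. It answers the early queries according to the base law, and then shows independent mixers.

Put $Z_i=Y_iO_{i-1}$, with $O_0=I$, so that $P=Z_k\cdots Z_1$. From now on, queries to $Y_i$ are equivalent to queries to $Z_i$. *Junction $i$* is the copy of $\mathbb R^m$ between $Z_i$ and $Z_{i+1}$, for $0\le i\le k$.

A *state* $s$ records the known part $\mathcal D_i\to\mathcal R_i$ of each $Z_i$. It also records subspaces $\mathcal C_i$, initially zero, with $\mathcal C_{i-1}\subseteq\mathcal D_i$ and $Z_i\mathcal C_{i-1}=\mathcal C_i$. Under the base law, given the history, the $Z_i$ are independent uniform extensions of their known parts. Call the state *thin* if

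$$\cos\big(\mathcal R_i\cap\mathcal C_i^\perp,\ \mathcal D_{i+1}\cap\mathcal C_i^\perp\big)\le\theta\qquad(0<i<k).$$

In a thin state, Lemma 4 applies to any $\ell$ consecutive factors, restricted to the spaces $\mathcal C_i^\perp$. Multiplying by further independent factors preserves its conclusion.

A *chain* is a sequence of unit vectors $x_i\perp\mathcal C_i$ with $x_i=Z_ix_{i-1}$. *Recording* it adds $x_i$ to $\mathcal C_i$, $\mathcal R_i$ and $\mathcal D_{i+1}$, for all $i$.

A query vector $g$ lies at some junction $o$. If $0<o<k$, write

$$g=g_1+g_2+g_3,\qquad g_1\in\mathcal R_o,\quad g_2\in\mathcal D_{o+1},\quad g_3\perp\mathcal R_o+\mathcal D_{o+1}.$$

If $o\in\{0,k\}$, use $g$ as a single piece. For each piece in turn, project it off the current $\mathcal C_o$. If the result is nonzero, normalize it and record a chain through it. Afterwards $g\in\mathcal C_o$, so the answer is known.

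At most $Q$ chains are recorded, and all known spaces have dimension at most $Q$. The *base process* follows this procedure with the true chains of the base law.

### B. Drawing a Chain

The simulator aborts whenever the state is not thin. Suppose a chain through $x_o$ is needed, with $o\le2\ell$. The case $o>2\ell$ is symmetric, using $P^\top$.

The simulator draws $x_{o-1},\dots,x_0$ from the base law and sets $x_k=Px_0$. This is its only product for the chain. It remains to join $x_o$ to $x_k$.

Let $p=3\ell$, and let $\nu_i$ be the uniform law on the unit sphere of $\mathcal C_i^\perp$. Under the base law, consider the *forward path* from $x_o$ to junction $p$ and the *backward path* from $x_k$ to junction $p$. Let $a(x)$ and $b(x)$ be the densities, with respect to $\nu_p$, of the absolutely continuous parts of their endpoint laws, each truncated at 1. We fix jointly measurable versions of all densities and conditional laws. Both paths cross at least $\ell$ factors, so Lemma 4 gives

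$$\int a\,d\nu_p\ge1-\gamma,\qquad\int b\,d\nu_p\ge1-\gamma .$$

The simulator draws $x_p\sim\nu_p$ and accepts it with probability $a(x_p)b(x_p)$. Otherwise it aborts. Since $ab\ge a+b-1$, it aborts with probability at most $2\gamma$, whatever $x_k$ is. On acceptance, it draws the two paths independently, each conditioned to end at $x_p$.

Regard the accepted outcomes as a sub-probability measure. It has two properties.

**(i)** Its marginal on each of the two paths is at most the unconditioned law of that path. This holds because $a,b\le1$ and each is at most the corresponding density.

**(ii)** If $x_k\sim\nu_k$, the law of $(x_{o+1},\dots,x_k)$ is at most the base law.

To see (ii), use the factor $b$ to bound the right-hand piece by the backward path started from $\nu_k$. This has the same law as the forward path from junction $p$ to junction $k$ started from $\nu_p$, because the $Z_i$ are orthogonal. Then use the factor $a$ to bound the left-hand piece by the forward path from $x_o$.

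### C. Comparison with the Real Cascade

Let $\pi_s$ be the uniform law on the orthogonal matrices that extend the known map $\mathcal C_0\to\mathcal C_k$. Suppose for the moment that the simulator is given a Haar matrix $P$. We claim that, on runs without abort,

$$\mathrm{Sim}(d\,\text{history},dP)\le\mathrm{Base}(d\,\text{history})\,\pi_s(dP).\tag{4}$$

Before the first chain, $P$ is independent of the history, so (4) holds. If $P\sim\pi_s$, then $x_k=Px_0$ has law $\nu_k$ and is independent of $x_0,\dots,x_{o-1}$. Given the new endpoints, $P$ is uniform among the extensions of the enlarged map. Property (ii) therefore carries (4) through each chain.

In a thin state, the base law of $P$ is at least $(1-2\gamma)\pi_s$. Indeed, on $\mathcal C_0^\perp$ it is the product of two independent halves, each within $\gamma$ of uniform. Their laws dominate densities $f,g\le1$ of mass at least $1-\gamma$, and $f*g\ge\int f+\int g-1$ pointwise. This is the usual comparison of separation with total variation [17].

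Combine this with (4) at the final state, and multiply by $\varphi(P)$. The real law of the history is then at least $1-2\gamma$ times the simulated law on runs without abort. So the TV distance is at most $2\gamma+\Pr(\text{abort})$.

Rejections contribute at most $2Q\gamma=o(1)$ to the abort probability. It remains to show that, for each fixed $P$, thinness fails with probability $o(1)$.

### D. The State Remains Thin

Fix a junction $0<i<k$, and abbreviate its spaces as $\mathcal R,\mathcal D,\mathcal C$.

*The initial state.* Let $U,V$ be orthonormal bases of the early known range of $Y_i$ and domain of $Y_{i+1}$. They are independent of $O_i=S''HS'HS$, and

$$\cos(\mathcal R,\mathcal D)=\|(HS''V)^\top S'(HSU)\|.$$

By [18, Lemma 3.3], all rows of $HSU$ have norm at most $\sqrt{Q/m}+\sqrt{8\log(Bm)/m}\le2/\sqrt B$, except with probability $1/B$. The same holds for $HS''V$.

Given these bounds, the matrix above is a Rademacher series in the entries of $S'$, with variance parameter at most $4/B$. By [19], its norm exceeds $t$ with probability at most $2Qe^{-Bt^2/8}$. Hence $\cos(\mathcal R,\mathcal D)\le B^{-1/4}$ with probability $1-o(1)$.

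*Generators.* We maintain three lists of vectors, with spans $\mathcal L,\mathcal M,\mathcal N$, such that

$$\mathcal R=\mathcal L+\mathcal C,\qquad\mathcal D=\mathcal M+\mathcal C,\qquad\mathcal C=\mathcal L'+\mathcal M'+\mathcal N,\tag{5}$$

for some $\mathcal L'\subseteq\mathcal L$ and $\mathcal M'\subseteq\mathcal M$. Initially the first two lists are orthonormal bases of $\mathcal R$ and $\mathcal D$, and the third is empty. Each chain falls into one of three cases.

- *It starts at this junction.* For the pieces $g_1$ and $g_2$, we only enlarge $\mathcal L'$ and $\mathcal M'$, respectively. For $g_3$, we append its normalization to the third list. It is orthogonal to all earlier generators.
- *It arrives from the left.* Under the base law, $x_i$ is a vector of $\mathcal R$ plus a multiple of a uniform direction in $\mathcal R^\perp$. If the multiple is nonzero, realize this direction by projecting a fresh $z\sim\mathcal N(0,I/m)$ onto $\mathcal R^\perp$, and append $z$ to the first list. In either case $x_i\in\mathcal L+\mathcal C$, and enlarging $\mathcal L'$ restores (5).
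- *It arrives from the right.* This is symmetric, using the second list.

By property (i), the simulator's draw at this junction is dominated by one of these base draws. Restore the missing mass, and stop the run when that mass is chosen. In the resulting process, which can only overestimate the failure probability, each $z$ is Gaussian and independent of the past.

There are at most $Q$ generators. Apply Gram–Schmidt to them in order. The triangular factor is the sum of a block diagonal part and a remainder.

The block diagonal part has an initial block with singular values in $1\pm B^{-1/4}$. Each later diagonal entry is either 1 or distributed as $\chi_{m-j}/\sqrt m$ with $j\le Q$. The remainder is an array of independent $\mathcal N(0,1/m)$ entries and zeros, with some columns set to zero.

With probability $1-o(1)$, these diagonal entries are $1+O(B^{-1/2})$ and the remainder has norm $O(\sqrt{Q/m})=O(B^{-1/2})$ [20, Thms. 3.1.1 and 4.4.5]. On this event, the generator matrix has singular values in $1\pm\tau$ at all times, where $\tau=2B^{-1/4}$.

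Now use the inner product in which the generators are orthonormal. By (5), the images of $\mathcal L$ and $\mathcal M$ in the quotient by $\mathcal C$ are orthogonal. The Euclidean quotient norm differs from this quotient norm by a factor in $1\pm\tau$. By polarization, the Euclidean cosine between the images is at most $2\tau/(1-\tau)^2\le\theta$.

These images are $\mathcal R\cap\mathcal C^\perp$ and $\mathcal D\cap\mathcal C^\perp$. A union bound over the $k-1$ junctions completes the proof. ∎

## Appendix C: Proof of Theorem 2

*Upper bound.* Run the power method once on $A_0$. At time $t$, compute the top eigenpair of $\sum_{j\le t}v_jv_j^\top$, which needs no products, and output the better of the two candidates. One of the two matrices has top eigenvalue at least $\lambda_{\max}(A_t)/2$.

*The distributions.* Choose $\delta\le1/4$, bounded away from zero and with $\delta n$ an integer, such that $(1-\epsilon)(2-2\delta)$ exceeds $1+6\sqrt\delta$ by a constant. Let $A_0=\Pi$ be a uniformly random projector of rank $\delta n$. Put $m=\lceil\sqrt n\rceil$ and $K=\lfloor\delta n/m\rfloor$.

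Under $\mathbb P_0$, the updates are the columns of $Z_1/\sqrt n,\dots,Z_K/\sqrt n$, where the $Z_u$ are independent standard Gaussian $n\times m$ matrices. Let $t_u$ be the end of batch $u$. The Gram matrix of the updates and a basis of the range of $\Pi$ has two diagonal blocks and an off-diagonal block. Gaussian norm bounds for these blocks give, with probability $1-o(1)$,

$$\lambda_{\max}(A_T)\le(1+\sqrt\delta)^2+2\sqrt\delta+o(1)\le1+6\sqrt\delta .$$

Under $\mathbb P_u$, replace $Z_u$ by

$$Z_u(I-aa^\top)+xa^\top,\qquad x=\sqrt{(1-\delta)/\delta}\;\Pi g+\sqrt\delta\,g'.$$

Here $a$ is uniform on the unit sphere of $\mathbb R^m$, and $g,g'$ are standard Gaussian. With probability $1-o(1)$, the Rayleigh quotient of $x$ at time $t_u$ is at least $x^\top\Pi x/|x|^2+|x|^2/n\ge2-2\delta$. So Lemma 1 applies.

*The advantage.* Take a test with at most $q=\lfloor c\sqrt n\rfloor$ products. Set $\beta_u=1$ whenever it makes a product during batch $u$. This lowers the advantage by at most $q/K$. It remains to compare the two laws of batch $u$, given the earlier view.

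Revealing more if necessary, we may assume that the test knows $q$ orthonormal vectors in the range of $\Pi$ and $q$ in its kernel. On their orthogonal complement, $\Pi$ is a uniformly random projector. There $\Pi g$ is distributed as $\sqrt b$ times a standard Gaussian vector, with an independent

$$b\sim\mathrm{Beta}\big((\delta n-q)/2,\ (n-\delta n-q)/2\big).$$

Given $a$ and $b$, the rows of the planted batch in an adapted basis are independent, with laws $\mathcal N(0,I+\phi_iaa^\top)$. The values of $\phi_i$ are:

- $\phi_+=(1-\delta)^2/\delta$, for $q$ rows;
- $\delta-1$, for $q$ rows;
- $\phi=(1-\delta)(b/\delta-1)$, for the other rows.

Since $\mathbb E[n\phi^2]=O_\delta(1)$, we have $n\phi^2\le q$ with probability $1-o(1)$. Fix such a $b$.

We use a conditioned second moment, as in [21]. Write the first $q$ rows as a standard Gaussian matrix plus $ya^\top$, with $y\sim\mathcal N(0,\phi_+I)$. Condition on $|y|^2\le2\phi_+q$, which has probability $1-o(1)$. For independent copies $(a,y)$ and $(a',y')$, put $t=\langle a,a'\rangle$. Then

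$$1+\chi^2=\mathbb E\Big[e^{t\langle y,y'\rangle}\prod_{i>q}(1-\phi_i^2t^2)^{-1/2}\Big]\le(1+o(1))\,\mathbb E(1-t^2)^{-2q/\delta^2}.$$

For the inequality, drop the conditioning on $y'$ and integrate it out. Then use $e^{t^2}\le(1-t^2)^{-1}$ and $1-\phi_i^2t^2\ge(1-t^2)^{\phi_i^2}$.

The density of $t$ is proportional to $(1-t^2)^{s-1}$, with $s=(m-1)/2$. The function $s\,\mathrm B(1/2,s)$ is increasing, so the last expectation is at most $s/(s-2q/\delta^2)$. For small $c=c(\delta)$, both the TV distance and $q/K$ are below $1/10$. The advantage is then below $1/4$, and Lemma 1 gives the bound. ∎

## Appendix D: Proof of Theorem 3

Put $\xi=\epsilon/20$. Each probabilistic estimate below fails with probability at most $(nT)^{-C'}$, for a constant $C'$ as large as we wish. There are at most $T+1$ phases, so a union bound applies.

*Phases.* A phase begins at a time $s$. The power method finds a unit vector $w$ with $\rho=w^\top A_sw\ge(1-\xi)\lambda_{\max}(A_s)$, in time $N\,\mathrm{poly}(\log(nT),1/\epsilon)$. We output $(\rho,w)$ until the next alarm.

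Rescale so that $(1+8\xi)\rho=1$, and run the detector below on the stream from $v_1$ onward. We will show that

$$\text{no alarm by time }t\ \Rightarrow\ \lambda_{\max}(A_t)\le1+3\xi,\qquad\text{alarm at time }t\ \Rightarrow\ \lambda_{\max}(A_t)\ge1-3\xi.\tag{6}$$

The first implication gives (1). The second shows that the eigenvalue grows by a factor at least $1+2\xi$ in each completed phase. So there are $O(1+\epsilon^{-1}\log\kappa)$ phases.

*Sampling.* Let $\tau=c\xi^2/\log(nT)$. Keep $v_t$ with probability $p_t=\min(1,|v_t|^2/\tau)$, and rescale it by $p_t^{-1/2}$. Call the kept vectors $u_1,u_2,\dots$, and let $\tilde A_t$ be $A_0$ plus their contributions up to time $t$.

Let $t^*$ be the first time with $\lambda_{\max}(A_t)>1+3\xi$, or $T$ if there is none. Up to time $t^*$, the terms with $p_t<1$ sum to at most $3I$, and each rescaled term has norm at most $\tau$. The matrix Bernstein inequality [19] gives $\|\tilde A_t-A_t\|\le\xi$ for all $t\le t^*$. By a trace bound and a Chernoff bound, at most $2^h=O(n/\tau)$ vectors are kept by then.

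*Detection.* Factor $I-A_0=G_0G_0^\top$. Run $\mathrm{Track}(\{1,\dots,2^h\},G_0^{-1})$ with $\delta=\xi/(2h+2)$.

In every call, $\Gamma$ is independent of the vectors $Yu_j$, $j\in J$. By the standard Gaussian embedding bound [20, Thm. 4.6.1], it preserves squared norms on their span within a factor $1\pm\delta$.

Consider a call with $|J|=2^i$, and a prefix $J'$ of $J$. Let $\mu$ be the top eigenvalue of $\sum_{j\in J'}Yu_ju_j^\top Y^\top$, taken before Step 1. We claim that

$$(1+\delta)^{i+1}\mu<1\ \Rightarrow\ \text{no alarm during }J'\ \Rightarrow\ (1-\delta)^{i+1}\mu<1 .$$

Step 1 changes $\mu$ by a factor in $1\pm\delta$. This proves the case $i=0$. By induction, it also proves the case $J'\subseteq J_1$, where the check in Step 4 passes if the left condition holds.

Otherwise, let $Z'$ have columns $Yu_j$ for $j\in J'\cap J_2$. For any $\alpha>0$,

$$\alpha\,G^{-1}Z'Z'^\top G^{-\top}\prec I\iff ZZ^\top+\alpha Z'Z'^\top\prec I .$$

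Apply the induction hypothesis to $J_2$, with $\alpha=(1\pm\delta)^i$. Then compare the right side with $\alpha(ZZ^\top+Z'Z'^\top)\prec I$, which is stronger for $\alpha\ge1$ and weaker for $\alpha\le1$. This proves the claim.

At the root, the absence of an alarm gives $\lambda_{\max}(\tilde A_t)<1/(1-\xi)$, and an alarm gives $\lambda_{\max}(\tilde A_t)\ge1/(1+\xi)$. Together with the sampling bound, this proves (6). In particular, the phase ends by time $t^*$.

*Running time.* Sampling takes $O(N)$ operations per phase, and the initial factorization takes $O(n^\omega)$. A call with $r$ rows costs $O(r^\omega+nr^{\omega-1})$, using blocked multiplication, inversion and Cholesky factorization. There are $2^h/|J|$ calls on intervals of length $|J|$, and $r\le|J|\,\mathrm{poly}(\log(nT),1/\epsilon)$. Since $\omega\ge2$, each of the $h+1$ levels costs $n^\omega\,\mathrm{poly}(\log(nT),1/\epsilon)$. Multiplying by the number of phases completes the proof. ∎
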